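\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Complexity of Principal Unimodularity\\ and of P\'olya's Problem for Matrix Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A square integer matrix is principally unimodular if each of its principal minors is $-1$, $0$ or $1$. This property generalizes total unimodularity, which can be recognized in polynomial time by Seymour's decomposition theorem. We show that recognizing principal unimodularity is coNP-complete, even for $\{0,1\}$-matrices with at most two ones per column and three per row. With at most two nonzero entries in every row and column the problem is in P. The same construction shows that recognizing Pfaffian pairs of totally unimodular matrices is coNP-complete, and that the analogue of P\'olya's permanent problem for such pairs is coNP-hard.
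\end{abstract}

\section{Introduction}

Principally unimodular matrices entered combinatorics through Bouchet's work on circle graphs \cite{Bouchet}. The skew-symmetric ones were studied further by Bouchet, Cunningham and Geelen \cite{BCG}, and the symmetric ones by Geelen \cite{Geelen}. Cunningham and Geelen \cite{CG} showed that the notion is natural without any symmetry assumption, and nonsymmetric examples have recently been used to count quasi-trees of ribbon graphs \cite{DingKim}.

If $A$ is a matrix, then $A[X,Y]$ denotes its submatrix with row set $X$ and column set $Y$. We abbreviate $A[S,S]$ to $A[S]$, and the empty matrix has determinant $1$.

\begin{definition}
A $W\times W$ integer matrix $A$ is \emph{principally unimodular} if $\det A[S]\in\{-1,0,1\}$ for every $S\subseteq W$.
\end{definition}

A matrix $B$ is \emph{totally unimodular} if all of its minors lie in $\{-1,0,1\}$. This holds precisely when
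\[
\begin{pmatrix} 0 & B\\ -B^T & 0\end{pmatrix}
\]
is principally unimodular. The role of totally unimodular matrices in linear programming is played in linear complementarity by principally unimodular matrices.

\begin{theorem}[\cite{CG}]\label{thm:CG}
A square integer matrix $A$ is principally unimodular if and only if, for every integer vector $q$, all basic solutions of the linear complementarity problem with data $A,q$ are integral.
\end{theorem}

Total unimodularity can be tested in polynomial time, as a consequence of Seymour's decomposition of regular matroids \cite{Seymour}; see \cite[Chapter~20]{Schrijver}. It is natural to ask whether the same is true of principal unimodularity. To our knowledge this question has remained open. We answer it in the negative (unless $\mathrm{P}=\mathrm{NP}$), and we determine how sparse a matrix must be for the problem to become easy.

\begin{theorem}\label{thm:main}
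Let $r$ and $c$ be positive integers. Consider the problem of deciding whether a square $\{-1,0,1\}$-matrix with at most $r$ nonzero entries in each row and at most $c$ in each column is principally unimodular.
\begin{enumerate}
\item If $\min\{r,c\}=1$ or $r=c=2$, then the problem is in $\mathrm{P}$.
\item Otherwise it is $\mathrm{coNP}$-complete. It remains so for $\{0,1\}$-matrices that become totally unimodular when one specified entry is changed to $0$.
\end{enumerate}
\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no decomposition theorem can provide polynomially checkable certificates of principal unimodularity. Theorems~\ref{thm:CG} and~\ref{thm:main} also give the following.

\begin{corollary}
It is $\mathrm{coNP}$-complete to decide, given a square $\{0,1\}$-matrix $A$, whether for every integer vector $q$ all basic solutions of the linear complementarity problem with data $A,q$ are integral.
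\end{corollary}

Our second result concerns the signs of minors. Let $P$ and $Q$ be $m\times N$ matrices of rank $m$ with a common column set. A \emph{common basis} is a set $J$ of $m$ columns for which both column submatrices $P_J$ and $Q_J$ are nonsingular. The following notion is due to Webb \cite{Webb}, and was developed by Matoya and Oki \cite{MO}.

\begin{definition}
The pair $(P,Q)$ is \emph{Pfaffian} if $\det P_J\det Q_J$ has the same value for all common bases $J$. It is \emph{Pfaffian signable} if it can be made Pfaffian by multiplying some columns of $P$ by $-1$.
\end{definition}

By the Cauchy--Binet formula, the common bases of a Pfaffian pair are counted by a single determinant. Spanning trees, arborescences and directed Euler tours can all be counted in this way. When $P$ and $Q$ represent partition matroids, the common bases are the perfect matchings of a bipartite graph, and deciding signability is P\'olya's permanent problem. In that case both checking and finding a signing take polynomial time, by theorems of Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{McCuaig}, together with \cite{VY}. For non-bipartite graphs, Pant and Singh \cite{PS} recently placed Pfaffian recognition in coRP. We show that both problems become hard once one of the partition matroids is replaced by a graphic matroid.

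\begin{theorem}\label{thm:pfaffian}
The following hold.
\begin{enumerate}
\item It is $\mathrm{coNP}$-complete to decide whether all principal minors of a totally unimodular matrix are nonnegative.
\item It is $\mathrm{coNP}$-complete to decide whether a pair $(P,Q)$ is Pfaffian, and $\mathrm{coNP}$-hard to decide whether it is Pfaffian signable. This is so even if $P$ and $Q$ are totally unimodular, $P$ represents a graphic matroid and $Q$ represents a partition matroid.
\end{enumerate}
\end{theorem}

The closest earlier result that we know of is Coxson's theorem \cite{Coxson} that it is coNP-complete to decide whether all principal minors of a matrix are positive. That theorem says nothing about totally unimodular matrices, and it does not concern unimodularity. Our starting point is the directed two disjoint paths problem of Fortune, Hopcroft and Wyllie \cite{FHW}, a standard source of hardness for questions about directed cycles. We evaluate determinants by the column operations familiar from the directed matrix-tree theorem. The new ingredient is a matrix whose principal submatrices select at most one outgoing arc at each vertex, and in which the two return arcs of the linkage problem are attached crosswise.

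We emphasize that these matrices are neither symmetric nor skew-symmetric. The present paper does not determine the complexity of principal unimodularity within either of those two classes.

In Section~\ref{sec:prelim} we put the disjoint paths problem in a convenient form. In Section~\ref{sec:matrix} we define our matrix and compute all of its principal minors. Theorems~\ref{thm:main} and~\ref{thm:pfaffian} are proved in Sections~\ref{sec:sparse} and~\ref{sec:pairs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices}

We use two standard facts; see \cite[Chapter~19]{Schrijver}. First, a $\{-1,0,1\}$-matrix with at most one $1$ and at most one $-1$ in each column is totally unimodular, and it represents a graphic matroid. Second, total unimodularity is preserved by transposing, permuting or negating rows and columns, adjoining unit columns, and forming direct sums.

A subset $S$ with $|\det A[S]|\geq 2$ certifies that $A$ is not principally unimodular. Likewise, a negative principal minor, or two common bases with different products of determinants, can be checked in polynomial time. So the problems that we claim to be coNP-complete all belong to coNP, and only their hardness has to be proved.

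\subsection{Linkages}

An \emph{instance} is a loopless directed graph $D=(V,E)$ with four distinct vertices $s_1,s_2,t_1,t_2$, called \emph{terminals}. A \emph{linkage} is a pair of vertex-disjoint directed paths, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$.

\begin{proposition}[\cite{FHW}]\label{prop:FHW}
It is $\mathrm{NP}$-complete to decide whether an instance has a linkage.
\end{proposition}

\begin{definition}\label{def:normal}
An instance is \emph{normal} if it has these four properties.
\begin{enumerate}
\item[(a)] Each $s_i$ has indegree $0$ and outdegree $1$, and each $t_i$ has indegree $1$ and outdegree $0$.
\item[(b)] Every vertex is incident with at most three arcs and has outdegree at most two.
\item[(c)] The underlying graph has a bipartition with all terminals on one side.
\item[(d)] There are directed paths from $s_1$ to $t_2$ and from $s_2$ to $t_1$.
\end{enumerate}
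\end{definition}

\begin{lemma}\label{lem:normal}
It is $\mathrm{NP}$-complete to decide whether a normal instance has a linkage.
\end{lemma}
\begin{proof}
We modify an arbitrary instance in four steps, none of which affects the existence of a linkage.

First add arcs $(s_1,t_2)$ and $(s_2,t_1)$. No linkage can use them, as each joins terminals of different paths. This gives (d), which the later steps preserve. Next add new vertices $s_i',t_i'$ and arcs $(s_i',s_i)$, $(t_i,t_i')$, and make the new vertices the terminals. This gives (a).

Now delete every non-terminal vertex of indegree or outdegree $0$, repeating until there is none. Replace each remaining non-terminal vertex $v$, with incoming arcs $e_1,\dots,e_p$ and outgoing arcs $f_1,\dots,f_q$, by a directed path $v_1v_2\cdots v_{p+q}$ in which $e_i$ enters $v_i$ and $f_j$ leaves $v_{p+j}$. Every $f_j$ can be reached from every $e_i$, and every such route passes through $v_p$. So disjoint paths correspond to disjoint paths, and (b) holds.

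Finally, subdivide every arc once to obtain (c). The lemma follows from Proposition~\ref{prop:FHW}.
\end{proof}

\section{The matrix of an instance}\label{sec:matrix}

Throughout this section $D=(V,E)$ is an instance in which $t_1$ and $t_2$ have outdegree $0$, and $\lambda\in\{0,1\}$. Let $E^+=E\cup\{c_1,c_2\}$, where $c_1$ and $c_2$ are new elements. One should think of $c_i$ as a return arc from $t_i$ to $s_i$. For $v\in V$, let $\mathbf u_v\in\mathbb Z^V$ be the unit vector at $v$.

\begin{definition}\label{def:matrix}
Let $B_\lambda$ be the $V\times E^+$ matrix whose column indexed by $e$ is
\[
\begin{cases}
\mathbf u_v-\mathbf u_w & \text{if $e=(v,w)\in E$,}\\
\mathbf u_{s_1}+\lambda\mathbf u_{t_1} & \text{if $e=c_1$,}\\
\mathbf u_{s_2} & \text{if $e=c_2$.}
\end{cases}
\]
The \emph{owner} $o(e)$ of an arc $e\in E$ is its tail, and we set
\[
o(c_1)=t_2,\qquad o(c_2)=t_1 .
\]
Let $C$ be the $E^+\times V$ matrix with $C_{e,v}=1$ if $v=o(e)$, and $C_{e,v}=0$ otherwise. The \emph{linkage matrix} of $D$ is the $(V\cup E^+)\times(V\cup E^+)$ matrix
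\[
A_\lambda=\begin{pmatrix}0 & B_\lambda\\ -C & 0\end{pmatrix}.
\]
\end{definition}

Note that each return arc is owned by the terminal of the \emph{other} path. Note also that $A_0$ and $A_1$ differ only in the entry indexed by $(t_1,c_1)$.

\begin{lemma}\label{lem:TU}
The matrix $A_0$ is totally unimodular.
\end{lemma}
\begin{proof}
Each column of $B_0$ has at most one $1$ and at most one $-1$, and each row of $C$ has just one nonzero entry. Hence both are totally unimodular. After a permutation of columns, $A_0$ is the direct sum of $B_0$ and $-C$.
\end{proof}

\begin{example}\label{ex:first}
Let $D$ have vertices $s_1,s_2,v,t_1,t_2$ and arcs $e_1=(s_1,v)$, $e_2=(s_2,v)$, $e_3=(v,t_1)$ and $e_4=(v,t_2)$. Then
\[
B_\lambda=\bordermatrix{
~ & e_1 & e_2 & e_3 & e_4 & c_1 & c_2\cr
s_1 & 1&0&0&0&1&0\cr
s_2 & 0&1&0&0&0&1\cr
v & -1&-1&1&1&0&0\cr
t_1 & 0&0&-1&0&\lambda&0\cr
t_2 & 0&0&0&-1&0&0}.
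\]
The submatrix with rows $s_1,v,t_1$ and columns $e_1,e_3,c_1$ has determinant $1+\lambda$. So $A_1$ is not totally unimodular. We shall see that it is nevertheless principally unimodular.
\end{example}

Let $X\subseteq V$ and $Y\subseteq E^+$. We call $(X,Y)$ a \emph{selection} if $o$ restricts to a bijection from $Y$ onto $X$. Given a selection, put $X_0=X\setminus\{t_1,t_2\}$. Each $v\in X_0$ owns exactly one element of $Y$. This element is an arc of $D$, and we denote its head by $v^+$. The vertex $v^+$ need not belong to $X$.

The selection is \emph{acyclic} if the arcs $(v,v^+)$ with $v\in X_0$ contain no directed cycle. In that case, for each $s\in V$, the sequence $s,s^+,s^{++},\dots$ reaches a first vertex outside $X_0$, which we denote by $s^*$. In particular $s^*=s$ if $s\notin X_0$. For $i,j\in\{1,2\}$, let $n_{ij}=1$ if $s_i^*=t_j$, and let $n_{ij}=0$ otherwise.

\begin{lemma}\label{lem:minors}
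Let $X\subseteq V$ and $Y\subseteq E^+$. If $(X,Y)$ is not an acyclic selection, then $\det A_\lambda[X\cup Y]=0$. If it is an acyclic selection, then
\[
\det A_\lambda[X\cup Y]=
\begin{cases}
1 & \text{if $t_1\notin X$ and $t_2\notin X$,}\\
n_{21} & \text{if $t_1\in X$ and $t_2\notin X$,}\\
n_{12} & \text{if $t_1\notin X$ and $t_2\in X$,}\\
n_{12}n_{21}-n_{22}(n_{11}+\lambda) & \text{if $t_1\in X$ and $t_2\in X$.}
\end{cases}
\]
\end{lemma}
\begin{proof}
We have
\[
A_\lambda[X\cup Y]=\begin{pmatrix}0 & B_\lambda[X,Y]\\ -C[Y,X] & 0\end{pmatrix}.
\]
This matrix is singular if $|X|\neq|Y|$. If $|X|=|Y|$, then its determinant is $\det B_\lambda[X,Y]\det C[Y,X]$. If moreover $(X,Y)$ is not a selection, then $C[Y,X]$ has a zero row or two equal rows, and the determinant is $0$.

Suppose now that $(X,Y)$ is a selection. We have to compute the determinant of the $X\times X$ matrix $N=B_\lambda[X,Y]\,C[Y,X]$. Write $\bar{\mathbf u}_w$ for the restriction of $\mathbf u_w$ to $X$, so that $\bar{\mathbf u}_w=0$ when $w\notin X$. The $v$-column of $N$ is the column of $B_\lambda[X,Y]$ indexed by the element that $v$ owns. That is, it equals
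\[
\bar{\mathbf u}_v-\bar{\mathbf u}_{v^+}\ \text{ if } v\in X_0,\qquad
\bar{\mathbf u}_{s_2}\ \text{ if } v=t_1,\qquad
\bar{\mathbf u}_{s_1}+\lambda\bar{\mathbf u}_{t_1}\ \text{ if } v=t_2 .
\]
If the arcs $(v,v^+)$ contain a directed cycle, then the columns indexed by its vertices sum to zero, and $\det N=0$.

Assume that the selection is acyclic. Order $X_0$ so that $v$ precedes $v^+$ whenever both are in $X_0$. Then $N[X_0]$ is triangular with unit diagonal, so $\det N[X_0]=1$. For each $s\in V$, the vector $\bar{\mathbf u}_s-\bar{\mathbf u}_{s^*}$ is a telescoping sum of columns indexed by $X_0$. Hence, without changing $\det N$, we may replace the $t_1$-column by $\bar{\mathbf u}_{s_2^*}$ and the $t_2$-column by $\bar{\mathbf u}_{s_1^*}+\lambda\bar{\mathbf u}_{t_1}$, whenever these columns are present. The new columns vanish on $X_0$, so the resulting matrix is block triangular. It follows that $\det N$ is the principal minor of
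\[
\bordermatrix{
~ & t_1 & t_2\cr
t_1 & n_{21} & n_{11}+\lambda\cr
t_2 & n_{22} & n_{12}}
\]
indexed by $X\cap\{t_1,t_2\}$. This is the stated formula.
\end{proof}

\begin{theorem}\label{thm:key}
Every principal minor of $A_\lambda$ belongs to $\{1,0,-\lambda,-\lambda-1\}$. The value $-\lambda-1$ occurs if and only if $D$ has a linkage.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minors}, a principal minor is $0$ or $1$ unless it comes from an acyclic selection with $t_1,t_2\in X$ and $n_{22}=1$. For such a selection $s_2^*=t_2$. Thus $n_{21}=0$, and the minor is $-\lambda-n_{11}$. This proves the first assertion.

If the minor is $-\lambda-1$, then $s_1^*=t_1$ and $s_2^*=t_2$. The sequences starting at $s_1$ and $s_2$ are therefore directed paths to $t_1$ and $t_2$, respectively. A common vertex $w$ would satisfy $t_1=w^*=t_2$. So the two paths form a linkage.

Conversely, given a linkage, let $X$ be the set of its vertices and let $Y$ consist of its arcs together with $c_1$ and $c_2$. Then $(X,Y)$ is an acyclic selection with $n_{11}=n_{22}=1$, and $\det A_\lambda[X\cup Y]=-\lambda-1$.
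\end{proof}

\begin{corollary}\label{cor:equiv}
The following are equivalent:
\begin{itemize}
\item $D$ has no linkage,
\item $A_1$ is principally unimodular, and
\item all principal minors of $A_0$ are nonnegative.
\end{itemize}
\end{corollary}

\begin{example}
The graph $D$ of Example~\ref{ex:first} has no linkage, since both paths would have to use $v$. Hence $A_1$ is principally unimodular. To see what happens to the minor $2$ found there, take a nonsingular principal submatrix whose index set contains $s_1,v,t_1,e_1,e_3$ and $c_1$. It must also contain the owner $t_2$ of $c_1$, and the element $c_2$ owned by $t_1$. The row $t_2$ is then zero unless $e_4$ is selected, and $e_4$ cannot be selected because $v$ already owns $e_3$. So there is no such submatrix. If we add the arc $e_5=(s_2,t_2)$, then the selection with $X=V$ and $Y=\{e_1,e_3,e_5,c_1,c_2\}$ gives a principal minor $-2$.
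\end{example}

\section{Sparse matrices}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:main}. We begin with the hard case.

\begin{proposition}\label{prop:hard}
From a normal instance $D$ one can construct in polynomial time a square $\{0,1\}$-matrix $M$ with the following properties.
\begin{enumerate}
\item[(i)] $M$ has at most three ones in each row and at most two in each column.
\item[(ii)] Changing one specified entry of $M$ to $0$ gives a totally unimodular matrix.
\item[(iii)] $M$ is principally unimodular if and only if $D$ has no linkage.
\end{enumerate}
\end{proposition}
\begin{proof}
By Definition~\ref{def:normal}(c), there is a function $\chi:V\to\{-1,1\}$ that equals $1$ on the terminals and takes opposite values on the ends of each arc. Obtain $M$ from $A_1$ by multiplying each row $v\in V$ by $\chi(v)$, each column $e\in E$ by $\chi(o(e))$, and each row $e\in E^+$ by $-1$.

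The two nonzero entries in the column of an arc $(v,w)$ become $\chi(v)^2=1$ and $-\chi(w)\chi(v)=1$. The columns $c_1$ and $c_2$ are unchanged, and $-C$ becomes $C$. So $M$ is a $\{0,1\}$-matrix. These operations change only the signs of minors. Hence (ii) follows from Lemma~\ref{lem:TU}, with the entry $(t_1,c_1)$, and (iii) follows from Corollary~\ref{cor:equiv}.

It remains to check (i). A row indexed by a non-terminal vertex has a one for each incident arc, so it has at most three. A row indexed by a terminal has at most two ones, and a row indexed by an element of $E^+$ has exactly one. A column indexed by an element of $E^+$ has at most two ones. Finally, the column of a vertex $v$ has a one for each element owned by $v$, and there are at most two of these.
\end{proof}

In the remaining nontrivial case there are few obstructions, and each can be tested by matroid intersection.

\begin{proposition}\label{prop:easy}
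Principal unimodularity can be decided in polynomial time for $\{-1,0,1\}$-matrices with at most two nonzero entries in each row and column.
\end{proposition}
\begin{proof}
Let $A$ be such a $W\times W$ matrix. Let $H$ be the bipartite graph with one vertex for each row, one vertex for each column, and an edge for each nonzero entry. Every component of $H$ is a path or a cycle. For a cycle component $Z$, let $W_Z\subseteq W$ consist of the indices of the rows and the columns in $Z$. We claim that $A$ fails to be principally unimodular if and only if there are a cycle component $Z$ and a set $S\supseteq W_Z$ with $A[S]$ nonsingular.

Suppose that $A[S]$ is nonsingular. Up to sign, its determinant is the product of the determinants of the blocks given by the components of the corresponding induced subgraph of $H$. Each of these components has a perfect matching. A path has only one, so its block has determinant $\pm1$. A cycle has exactly two, so its nonsingular block has determinant $\pm2$. Thus $|\det A[S]|\geq2$ precisely when the induced subgraph contains a cycle of $H$, that is, when $S\supseteq W_Z$ for some $Z$. This proves the claim.

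Fix $Z$, and consider the matrix $(I\ \ A)$. Each $w\in W$ indexes two of its columns. The set consisting of the $A$-columns indexed by $S$ and the $I$-columns indexed by $W\setminus S$ is a basis if and only if $A[S]$ is nonsingular. So we delete the $I$-columns indexed by $W_Z$, and ask for $|W|$ linearly independent columns, one for each $w\in W$. This is a matroid intersection problem, which can be solved in polynomial time \cite{Edmonds}. There are at most $|W|$ choices of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\min\{r,c\}=1$, then every matrix under consideration is totally unimodular. The case $r=c=2$ is Proposition~\ref{prop:easy}. If $r\geq3$ and $c\geq2$, then coNP-hardness follows from Lemma~\ref{lem:normal} and Proposition~\ref{prop:hard}. The case $r\geq2$, $c\geq3$ follows by transposition.
\end{proof}

\section{Pfaffian pairs}\label{sec:pairs}

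In this section we prove Theorem~\ref{thm:pfaffian}. Let $D$ be a normal instance, let $W=V\cup E^+$, and put
\[
P=(I\ \ A_0),\qquad Q=(I\ \ I),
\]
where $I$ is the $W\times W$ identity matrix. We index the columns of the left and right halves by $(w,0)$ and $(w,1)$, respectively, with $w\in W$.

Both matrices are totally unimodular, by Lemma~\ref{lem:TU}, and $Q$ represents a partition matroid. Up to a permutation of columns, $P$ is the direct sum of $(I\ \ B_0)$ and $(I\ \ {-C})$. The first summand represents a graphic matroid, as each column has at most one $1$ and at most one $-1$. The second represents a direct sum of circuits, one for each vertex together with the elements that it owns. So $P$ represents a graphic matroid.

The bases of $Q$ are the sets
\[
J(S)=\{(w,1)\mid w\in S\}\cup\{(w,0)\mid w\in W\setminus S\},\qquad S\subseteq W.
\]
Ordering the columns of $J(S)$ by their first coordinates, we see that
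\begin{equation}\label{eq:product}
\det P_{J(S)}\det Q_{J(S)}=\det A_0[S].
\end{equation}

\begin{proposition}\label{prop:pairs}
The following are equivalent.
\begin{enumerate}
\item[(i)] $D$ has no linkage.
\item[(ii)] $(P,Q)$ is Pfaffian.
\item[(iii)] $(P,Q)$ is Pfaffian signable.
\end{enumerate}
\end{proposition}
\begin{proof}
If $D$ has no linkage, then every nonzero principal minor of $A_0$ equals $1$, by Theorem~\ref{thm:key}. So (i) implies (ii) by \eqref{eq:product}. Clearly (ii) implies (iii).

Suppose that the pair becomes Pfaffian when each column $(w,i)$ of $P$ is multiplied by $\sigma(w,i)\in\{-1,1\}$. Put $\tau(w)=\sigma(w,0)\sigma(w,1)$. Comparing the common bases $J(S)$ and $J(\emptyset)$ in \eqref{eq:product} gives
\begin{equation}\label{eq:signs}
\det A_0[S]=\prod_{w\in S}\tau(w)\qquad\text{whenever $A_0[S]$ is nonsingular.}
\end{equation}
We claim that $\tau(o(e))\tau(e)=1$ for every $e\in E^+$.

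If $e\in E$, then $(\{o(e)\},\{e\})$ is an acyclic selection avoiding $t_1$ and $t_2$. Its minor is $1$ by Lemma~\ref{lem:minors}, so the claim follows from \eqref{eq:signs}.

For $e=c_1$, take a directed path from $s_1$ to $t_2$, which exists by Definition~\ref{def:normal}(d). It avoids $t_1$, since $t_1$ has outdegree $0$. Let $X$ be its vertex set, and let $Y$ consist of its arcs and $c_1$. Then $(X,Y)$ is an acyclic selection with minor $n_{12}=1$. Hence $\prod_{f\in Y}\tau(o(f))\tau(f)=1$. The factors with $f\in E$ are already known to be $1$, so the factor with $f=c_1$ is also $1$. The same argument with a path from $s_2$ to $t_1$ proves the claim for $e=c_2$.

Every nonsingular principal submatrix of $A_0$ comes from a selection $(X,Y)$, by Lemma~\ref{lem:minors}. By \eqref{eq:signs} and the claim, its determinant is $\prod_{f\in Y}\tau(o(f))\tau(f)=1$. So $A_0$ has no negative principal minor, and $D$ has no linkage by Corollary~\ref{cor:equiv}.
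\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
The first assertion follows from Lemmas~\ref{lem:normal} and~\ref{lem:TU} and Corollary~\ref{cor:equiv}. The second follows from Lemma~\ref{lem:normal} and Proposition~\ref{prop:pairs}.
\end{proof}

\begin{remark}
The reduction relies on the two blocks of $A_\lambda$ playing different roles: $C$ selects arcs, while $B_\lambda$ records how they are connected. In a symmetric or skew-symmetric matrix of the same block form, each block determines the other, and principal unimodularity is just total unimodularity of one block. So the construction gives no hardness result for those two classes.
\end{remark}

\end{document}
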